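\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Polycyclic Valence Automata with Rational Target Sets]{A Short Proof of the Decomposition Theorem for Polycyclic Valence Automata with Rational Target Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Render and Kambites that the
language of a valence automaton over a polycyclic monoid, with a rational
target set, is a finite union of concatenations of two languages accepted
with target set $\{1\}$. The proof cuts the computation and a path in the
target automaton at their lowest points, and yields an explicit formula. It
uses no description of the rational subsets of the monoid, and no theorems
about rewriting systems or transductions. For the bicyclic monoid we also
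prove the converse, and give a brief proof that rational target sets
increase the accepting power.
\end{abstract}

\maketitle

\section{Introduction}

Many kinds of storage can be modelled by a register which holds an element
of a monoid $M$ and is updated by multiplication. A finite automaton with
such a register is called a \textit{valence automaton} or
\textit{$M$-automaton} \cite{Gilman96,Kambites09}. The \textit{polycyclic
monoids} model stacks. Those of rank at least $2$ give the context-free
languages, while that of rank $1$, the \textit{bicyclic monoid}, gives
Greibach's partially blind one-counter languages \cite{Greibach78}.

A computation is usually required to end with the identity in the register,
but one may instead ask that it end in a given rational subset of $M$.
Fernau and Stiebe \cite{Fernau/Stiebe01} showed that over a group such
\textit{target sets} yield no new languages. Over a polycyclic monoid,
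Render and Kambites \cite[Theorem~5.8]{Render/Kambites09} proved that each
language so obtained is a finite union of concatenations of at most two
languages accepted in the usual way. They deduced that nothing is gained in
rank $2$ or more, and showed by an example that something is gained in
rank $1$.

Their proof, the only one of which we are aware, begins by determining the
structure of the target set. It applies the theorem that monadic rewriting
preserves regularity \cite{Book/Jantzen/Wrathall82} to obtain a regular
language of normal forms, and splits this language into finitely many
products of a set of pops with a set of pushes
\cite[Theorem~5.2 and Corollary~5.6]{Render/Kambites09}. Each product is then
treated by a construction with transducers, and the zero element by the
closure of rational transductions under composition.

The purpose of this paper is to prove the theorem without any of these
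steps. We keep two elementary ideas from \cite{Render/Kambites09}, and prove
what we need of them. A computation with non-zero value can be cut into two
halves, each of which is cancelled by an inverse (their Proposition~5.7),
and a computation with value zero contains a zero or a mismatched push and
pop (in the proof of their Theorem~5.8). Our observation is that the same
cut can be made in an \emph{arbitrary} automaton for the target set. Its two
halves, run backwards, supply the required inverses. They may supply many
other elements too, but these do no harm, because in a polycyclic monoid a
product is the identity only if its two factors are mutually inverse. The
target set therefore never has to be put into normal form. (The normal form
has other applications in \cite{Render/Kambites09}, to boolean operations
and decidability, which we do not revisit.)

Three sections follow. Section~\ref{preliminaries} fixes definitions and
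notation. Section~\ref{polycyclicsection} contains the whole proof of the
main theorem. Section~\ref{bicyclicsection} is supplementary: for the
bicyclic monoid it proves the converse of the main theorem, and shortens the
proof that the example of Render and Kambites is not a partially blind
one-counter language.

\section{Preliminaries}\label{preliminaries}

A \emph{finite automaton} over a monoid is a finite directed graph whose
edges carry labels from the monoid, with one initial vertex and some
terminal vertices. The label of a path is the product of the labels of its
edges. The automaton \emph{accepts} the labels of the paths from the initial
vertex to a terminal vertex, and the sets accepted by finite automata are
called \emph{rational}. By adding edges labelled $1$ we may assume that there
is just one terminal vertex. In every automaton we denote the initial vertex
by $i$ and the terminal vertex by $f$. Joining automata by edges labelled $1$
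shows that finite unions and products of rational sets are rational. For
vertices $s$ and $t$ of an automaton $A$, we write $A_{st}$ for the rational
set of labels of paths from $s$ to $t$.

Let $M$ be a monoid and $\Sigma$ a finite alphabet, and write $\epsilon$ for
the empty word. An \emph{$M$-automaton} is a finite automaton $A$ over
$M \times \Sigma^*$; a path labelled $(m,w)$ is said to \emph{read} $w$. The
language accepted by $A$ with \emph{target set} $R \subseteq M$ is
$$\{ w \in \Sigma^* \mid (m,w) \in A_{if} \text{ for some } m \in R \}.$$
These languages form the class $F_{Rat}(M)$ when $R$ ranges over the rational
subsets of $M$, and the subclass $F_1(M)$ when $R = \{1\}$.

We identify $m \in M$ with $(m,\epsilon)$ and $w \in \Sigma^*$ with $(1,w)$,
and for $S \subseteq M \times \Sigma^*$ we put
$$[S] \ = \ \{ w \in \Sigma^* \mid (1,w) \in S \}.$$
Thus $F_1(M)$ consists of the languages $[S]$ with $S$ rational. For
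$V, W \subseteq \Sigma^*$ we have
$$V = [V], \qquad [S] \cup [S'] = [S \cup S'], \qquad V[S]W = [VSW].$$
Hence $F_1(M)$ contains the regular languages, and is closed under finite
union and under concatenation with regular languages.

If $M$ is a group, then the language accepted by $A$ with target set $R$ is
$[A_{if}R^{-1}]$, and this accounts for the theorem of Fernau and Stiebe
\cite{Fernau/Stiebe01} mentioned above. We shall obtain a formula of the
same kind for polycyclic monoids.

\section{Polycyclic Monoids}\label{polycyclicsection}

Let $X$ be any set, and compose partial maps on $X^*$ from left to right.
For $x \in X$ let $p_x$ be the map $w \mapsto wx$, and let $q_x$ be its
inverse $wx \mapsto w$, with domain $X^*x$. These maps generate the
\emph{polycyclic monoid} $P(X)$ of rank $|X|$. Writing $0$ for the empty
map, we have
$$p_x q_x = 1 \qquad \text{and} \qquad p_x q_y = 0 \quad (x \neq y).$$
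We put $P^0(X) = P(X) \cup \{0\}$, which equals $P(X)$ when $|X| \geq 2$.

Throughout this section $M$ is either $P(X)$ or $P^0(X)$, and $\Gamma$ is the
generating set consisting of $1$, all the $p_x$ and $q_x$, and $0$ if it lies
in $M$. Each $m \in M$ is a partial bijection whose inverse $m^{-1}$ lies in
$M$, and $(mn)^{-1} = n^{-1}m^{-1}$. So if $U \subseteq M$ is rational then so
is $U^{-1} = \{m^{-1} \mid m \in U\}$: reverse an automaton for $U$ and invert
its labels.

Call an element of $M$ a \emph{push} if it equals a product of generators
$p_x$, and a \emph{pop} if it equals a product of generators $q_x$, the empty
product being allowed in both cases. A pop followed by a push is a map of
the form
\begin{equation}\label{form}
X^*u \to X^*, \quad wu \mapsto wv \qquad (u, v \in X^*).
\end{equation}
This map is non-zero. It determines the pop and the push, since $u$ is the
shortest word in its domain and $v$ is the image of $u$.

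Let $g_1, \dots, g_n$ be a sequence of elements of $\Gamma$. We define
\begin{itemize}
\item a \emph{cut} to be an index $k$, with $0 \leq k \leq n$, such that the
product $g_1 \cdots g_k$ is a pop and the product $g_{k+1} \cdots g_n$ is a
push; and
\item a \emph{clash} to be either a term equal to $0$, or a pair of terms
$g_j = p_x$ and $g_k = q_y$ with $j < k$, $x \neq y$ and
$g_{j+1} \cdots g_{k-1} = 1$.
\end{itemize}
Informally, a cut is a moment at which the stack is lowest.

\begin{proposition}\label{cut}
A finite sequence of elements of $\Gamma$ has a cut if and only if its product
is non-zero, and a clash if and only if its product is zero.
\end{proposition}
\begin{proof}
A cut makes the product non-zero and a clash makes it zero, so it is enough
to show that there is always one or the other. We use induction on the
length. If there is a term $1$, or a consecutive pair $p_x, q_x$, delete it.
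The shorter sequence has a cut or a clash, and this survives the reinsertion
of a block with product $1$. Otherwise, any term $0$ or consecutive pair
$p_x, q_y$ is a clash. If there are none of these either, then all the terms
$q_y$ precede all the terms $p_x$, and there is a cut.
\end{proof}

\begin{proposition}\label{inverse}
Let $m, n \in M$. Then $mn = 1$ if and only if $m$ is a push and $n = m^{-1}$.
\end{proposition}
\begin{proof}
If $mn = 1$ then $m$ and $n$ are non-zero, so by Proposition~\ref{cut} both
have the form \eqref{form}. Since $m$ is defined at $\epsilon$, it is a push
$w \mapsto wv$. Since $n$ sends $v$ to $\epsilon$, it is the pop
$wv \mapsto w$. The converse holds because pushes are defined everywhere.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Render and Kambites]\label{main}
Let $M$ be $P(X)$ or $P^0(X)$. Every language $L \in F_{Rat}(M)$ is a finite
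union of concatenations of one or two languages in $F_1(M)$.
\end{theorem}
\begin{proof}
Let $L$ be accepted by an $M$-automaton $A$ with target set $R$, and let $T$
be a finite automaton over $M$ accepting $R$. By subdividing edges, we may
assume that every edge label of $T$ lies in $\Gamma$, and every edge label of
$A$ lies in $\Gamma$ or in $\Sigma^*$. Let $Z = \{ w \mid (0,w) \in A_{if} \}$
if $0 \in R$, and let $Z = \emptyset$ otherwise. We claim that
\begin{equation}\label{formula}
L \ = \ Z \ \cup \ \bigcup_{s,t} \
\bigl[\, T_{it}^{-1} A_{is} \,\bigr] \, \bigl[\, A_{sf} T_{tf}^{-1} \,\bigr],
\end{equation}
where $s$ runs over the vertices of $A$ and $t$ over those of $T$.

Certainly $Z \subseteq L$. A word lies in the term indexed by $s$ and $t$
exactly when it can be written as $w_1w_2$ with
\begin{equation}\label{witness}
\begin{gathered}
(m_1,w_1) \in A_{is}, \quad (m_2,w_2) \in A_{sf}, \quad
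r_1 \in T_{it}, \quad r_2 \in T_{tf}, \\
r_1^{-1} m_1 \ = \ 1 \ = \ m_2 r_2^{-1}
\end{gathered}
\end{equation}
for some $m_1, m_2, r_1, r_2 \in M$. In that case $m_1 = r_1$ and $m_2 = r_2$
by Proposition~\ref{inverse}, so $m_1m_2 = r_1r_2 \in R$ and $w_1w_2 \in L$.

Conversely, let $w \in L \setminus Z$. For some $m \neq 0$ there are paths
from $i$ to $f$ labelled $(m,w)$ in $A$ and $m$ in $T$. By
Proposition~\ref{cut} we can cut them, at vertices $s$ and $t$ say, into
halves labelled $(m_1,w_1)$, $(m_2,w_2)$ and $r_1$, $r_2$, where $m_1, r_1$
are pops and $m_2, r_2$ are pushes. Since $m$ determines its pop and its
push, $m_1 = r_1$ and $m_2 = r_2$. So \eqref{witness} holds by
Proposition~\ref{inverse}, and \eqref{formula} is proved.

The sets inside the brackets in \eqref{formula} are rational, so it only
remains to see that $Z \in F_1(M)$ when $0 \in R$. For vertices $s$ and $t$
of $A$, let $E_{st}$ be the regular language of words read by paths from $s$
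to $t$. By Proposition~\ref{cut}, $Z$ consists of the words read by those
paths from $i$ to $f$ which have a clash. It is therefore the union of the
finitely many languages
\begin{itemize}
\item $E_{is} E_{s'f}$, for each edge $s \to s'$ of $A$ labelled $0$; and
\item $E_{is} [A_{s't}] E_{t'f}$, for each pair of edges $s \to s'$ and
$t \to t'$ of $A$ labelled $p_x$ and $q_y$ respectively, with $x \neq y$.
\end{itemize}
Each of these lies in $F_1(M)$, and hence so does $Z$.
\end{proof}

For $|X| \geq 2$ the class $F_1(P(X))$ is that of the context-free languages;
this is the classical characterisation by pushdown automata (see
\cite{Gilman96} or \cite[Section~4]{Kambites09}). Since these languages are
closed under union and concatenation, we recover
\cite[Theorem~5.9]{Render/Kambites09}.

\begin{corollary}[Render and Kambites]
For $|X| \geq 2$, a language lies in $F_{Rat}(P(X))$ if and only if it is
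context-free.
\end{corollary}

\section{The Bicyclic Monoid}\label{bicyclicsection}

In this section $|X| = 1$. We write $B$ for the bicyclic monoid $P(X)$, and
$p$ and $q$ for its generators. Each element of $B$ is uniquely of the form
$q^jp^k$.

Consider a $B$-automaton in which the first component of every edge label is
$1$, $p$ or $q$. The \emph{effect} of a path is the number of occurrences of
$p$ along it minus the number of occurrences of $q$. The \emph{height} at a
point of the path is the effect of the part before that point. The label of
a path has first component $1$ exactly when its heights are non-negative and
its effect is $0$. Thus $F_1(B)$ is the class of partially blind one-counter
languages \cite{Greibach78}.

We first show that Theorem~\ref{main} describes $F_{Rat}(B)$ exactly. The use
of $qp$ both as a separator and as the target comes from the example in
\cite[Theorem~5.11]{Render/Kambites09}; doubling the counter makes it work
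in general.

\begin{theorem}\label{converse}
For a language $L$, the following are equivalent:
\begin{itemize}
\item[(i)] $L \in F_{Rat}(B)$;
\item[(ii)] $L$ is a finite union of concatenations of two languages in
$F_1(B)$;
\item[(iii)] $L$ is accepted by a $B$-automaton with target set $\{qp\}$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $\{\epsilon\} \in F_1(B)$, Theorem~\ref{main} shows that (i) implies
(ii). Clearly (iii) implies (i). The languages satisfying (iii) are closed
under finite union, so it remains to prove (iii) for $L = [S_1][S_2]$ with
$S_1$ and $S_2$ rational.

The map $q^jp^k \mapsto q^{2j}p^{2k}$ is an injective endomorphism of $B$;
let $D$ be its image. Applying it to edge labels, we may assume that
$S_1, S_2 \subseteq D \times \Sigma^*$. Let $m = q^{2h}p^{2j}$ and
$n = q^{2k}p^{2l}$. If $j > 0$ or $k > 0$, then $m(qp)n = mn$ lies in $D$ and
so differs from $qp$. Otherwise $m(qp)n = q^{2h+1}p^{2l+1}$. Hence
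$m(qp)n = qp$ if and only if $m = n = 1$. It follows that an automaton for the
rational set $S_1 \{qp\} S_2$ accepts $L$ with target set $\{qp\}$.
\end{proof}

Finally we reprove \cite[Theorem~5.11]{Render/Kambites09}. Balancing a rising
loop against a falling one is a standard method for one-counter languages
(compare \cite{Boasson73}), and is also the basis of the original proof.
Pumping three loops at once removes the need to distinguish loops which read
the empty word.

\begin{theorem}[Render and Kambites]
The language $L = \{ a^jb^ja^kb^k \mid j,k \geq 0 \}$ belongs to
$F_{Rat}(B) \setminus F_1(B)$.
\end{theorem}
\begin{proof}
The language $L$ is the concatenation of $[(p,a)^*(q,b)^*]$ with itself, so
it lies in $F_{Rat}(B)$ by Theorem~\ref{converse}.

Suppose that $L$ is accepted with target set $\{1\}$ by a $B$-automaton. We
may assume that each edge has first component $1$, $p$ or $q$ and reads at
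most one letter; let $N$ be the number of vertices. For each $n \geq N$
choose an accepting path $\alpha_n\beta_n\gamma_n\delta_n$ whose four parts
read $a^n$, $b^n$, $a^n$ and $b^n$. The vertex and height at the end of
$\alpha_n$ determine $n$, since otherwise some path
$\alpha_n\beta_{n'}\gamma_{n'}\delta_{n'}$ with $n \neq n'$ would be
accepting. The same holds at the start of $\delta_n$. We may therefore fix
$n$ for which both of these heights are at least $N$. The pigeonhole
principle now gives three loops:
\begin{itemize}
\item a loop $\lambda$ in $\alpha_n$ with effect $c > 0$, between two of the
first visits of $\alpha_n$ to the heights $0, \dots, N$; say it reads $a^k$,
where $k \geq 0$;
\item a loop $\mu$ in $\beta_n$ reading $b^l$ with $l > 0$, since $n \geq N$;
say it has effect $e$;
\item a loop $\nu$ in $\delta_n$ with effect $-d < 0$, between two of the
first visits of $\delta_n$ to the heights $N, \dots, 0$.
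\end{itemize}
For an integer $t \geq |e|$, insert $dt$ further copies of $\lambda$, $cd$ of
$\mu$ and $c(t+e)$ of $\nu$. Every point of the new path is a copy of a point
of the old one. The new height minus the old height moves monotonically
from $0$ to $cdt$ over the copies of $\lambda$, then to $cd(t+e) \geq 0$ over
the copies of $\mu$, and then to $0$ over the copies of $\nu$. This difference
is never negative and ends at $0$, so the new path is accepting.

The word it reads begins with $a^{n+dtk}b^{n+cdl}a$. Hence $tk = cl$ for every
$t \geq |e|$, which is impossible because $cl > 0$.
\end{proof}

\end{document}
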